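\documentclass{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Birth of General Relativity bubbles in Brans-Dicke theory with an external scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the Brans-Dicke (BD) scalar is an external field, regions obeying General Relativity (GR) can be joined to regions obeying the BD equations. The published junctions are homogeneous, and the passage from BD to GR requires the scalar to come to rest on a whole time slice. We show that a single point is enough. A bubble of constant scalar field can be born at a non-degenerate critical point only if the Hessian of the scalar, divided by its source, is negative on null vectors and positive on some timelike vector. The bubble then starts as an ellipsoid that expands more slowly than light, with speeds fixed by the Hessian. No symmetry or matter model is assumed for this result. For spherically symmetric dust we prove that the condition is also sufficient, in the full non-linear theory and for any coupling $\omega\neq-3/2$. In the original BD theory it reads $0<(3+2\omega)\ddot\phi/(8\pi\rho)<1/4$. Uniqueness of the evolution therefore fails for an open set of spherical BD solutions.
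\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) is confirmed in the Solar System to a few parts in $10^5$ \cite{will}, while its use in cosmology calls for components that have been detected only through their gravity. This contrast sustains the interest in theories that depart from GR in some regions and not in others. The Brans-Dicke (BD) theory \cite{bd} is not one of them. Its scalar $\phi$ is driven by the trace of the energy-momentum tensor, so it cannot stay constant inside ordinary matter, and local tests force the coupling $\omega$ above $4\times10^4$.

Chauvineau, Rodrigues and Fabris \cite{crf} proposed to treat $\phi$ as an external field, that is, not to vary it in the action. Fabris, Chauvineau, Rodrigues, Almeida and Piattella \cite{fabris} presented this external scalar theory (EST) as a possible way to reconcile a small $\omega$ with local tests. Both GR and BD solutions solve the EST equations. The main example of Refs.~\cite{crf,fabris} is a flat dust universe that passes from a GR phase to a BD phase at an arbitrary instant. The consistency of non-dynamical backgrounds in general is discussed in Ref.~\cite{bluhm}.

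In that example the two phases never coexist in space. The reverse transition, from BD to GR, is mentioned in Ref.~\cite{crf}, but it needs the gradient of $\phi$ to vanish on a whole slice, which a generic perturbation does not allow. The loss of predictability noted there occurs once the universe is already in a GR phase.

Can a GR region appear inside a BD universe without such a tuning? We show that it can. A GR bubble may grow from an isolated critical point of $\phi$, provided that the second derivatives of $\phi$ at that point satisfy an open condition. We find this condition, prove its necessity without any symmetry, and prove its sufficiency for spherical dust. These bubbles are classical and their walls carry no energy, in contrast with the vacuum bubbles of BD theories with a potential \cite{yeom}.

Several of our tools are borrowed. The static analogue of our free boundary problem appears in superconductivity \cite{css}. The potential of an ellipsoid and the converse of Newton's theorem are classical \cite{df,kl}; see Ref.~\cite{it} for ellipsoids in hyperbolic space and Refs.~\cite{bw,nm} for self-similarly expanding ones in elasticity. Section III adapts these arguments to our setting. The monotone energy of Section IV follows the ideas of Refs.~\cite{weiss,mz}.

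Section II sets up the theory and states the results. Sections III and IV prove necessity, Section V proves sufficiency, and Section VI gives the application to cosmology.

\section{External field}

We use the signature $(-+++)$. The functions $\omega(\phi)$ and $\Lambda(\phi)$ are smooth, with $3+2\omega\neq0$ and $\phi>0$. The EST equations are \cite{crf}
\begin{eqnarray}
\phi\,(G_{\mu\nu}+\Lambda g_{\mu\nu})&=&8\pi T_{\mu\nu}+\frac{\omega}{\phi}\Big(\phi_{;\mu}\phi_{;\nu}-\frac12g_{\mu\nu}\phi_{;\rho}\phi^{;\rho}\Big)+\phi_{;\mu;\nu}-g_{\mu\nu}\Box\phi\;,\label{est}\\
{T^{\mu\nu}}_{;\mu}&=&0\;.\label{cons}
\end{eqnarray}
The Bianchi identity gives
\begin{equation}
(\Box\phi+S)\,\phi_{;\mu}=0\;,\qquad S=-\frac{8\pi T-\omega'\phi_{;\rho}\phi^{;\rho}-2\phi(\Lambda-\phi\Lambda')}{3+2\omega}\;.\label{bianchi}
\end{equation}
We call {\it BD solution} any solution for which $\Box\phi+S=0$ everywhere.

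Our EST solutions have the regularity of the example in Refs.~\cite{crf,fabris}. The metric and $\phi$ are $C^{1,1}$ (their first derivatives are Lipschitz), $T_{\mu\nu}$ is continuous, Eq.~(\ref{est}) holds almost everywhere, and Eq.~(\ref{cons}) holds in the sense of distributions. Surface layers are thus excluded. Equation (\ref{bianchi}) still holds almost everywhere, because the stress tensor of the scalar in the Einstein frame is Lipschitz.

Let $K=\{d\phi=0\}$, and let $\chi_K$ be its indicator function. The Hessian of $\phi$ vanishes almost everywhere on $K$. Hence Einstein's equations hold there, and
\begin{equation}
-\Box\phi=S\,(1-\chi_K)\;.\label{free}
\end{equation}

Consider now a smooth BD solution $(\bar g,\bar\phi)$. Let $p$ be a point where $d\bar\phi=0$, the Hessian of $\bar\phi$ is non-degenerate, and $S_0=S(p)\neq0$. In normal coordinates $x^\mu=(t,\mathbf x)$ at $p$, define
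\begin{equation}
Q(x)=\frac{1}{2S_0}\,\bar\phi_{;\mu;\nu}(p)\,x^\mu x^\nu\;,\qquad(\partial_t^2-\Delta)Q=1\;.
\end{equation}
We say that an EST solution, defined near $p$, {\it forms a bubble at $p$} if:
\begin{enumerate}
\item it coincides with the BD solution outside the causal future of $p$;
\item points of $K$ other than $p$ accumulate at $p$;
\item $\phi=\phi(p)$ on $K$, so that the GR region has a single Newton constant.
\end{enumerate}
Nothing is assumed about the shape or the smoothness of $K$.

The relevant condition is that, in some Lorentz frame,
\begin{equation}
Q=\frac12\Big(n_0t^2-\sum_{i=1}^3n_ix_i^2\Big)\;,\qquad 0<n_0<n_i\quad(i=1,2,3)\;.\label{crit}
\end{equation}
Note that $n_0+n_1+n_2+n_3=1$. Condition (\ref{crit}) is equivalent to requiring that $Q$ be negative on all null vectors and positive on some timelike vector. Indeed, $Q$ then has a positive maximum on the unit hyperboloid, and this maximum defines the time axis. In particular, the condition is open.

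Given speeds $c_i>0$, put $(a_0,a_1,a_2,a_3)=(1,c_1^2,c_2^2,c_3^2)$ and $\Pi(\lambda)=\prod_\mu(a_\mu+\lambda)$. We shall need the relations
\begin{equation}
n_\mu=\frac{\sqrt{\Pi(0)}}{2}\int_0^\infty\frac{d\lambda}{(a_\mu+\lambda)\sqrt{\Pi(\lambda)}}\label{depol}
\end{equation}
and the expanding ellipsoid
\begin{equation}
E=\Big\{t\geq0,\ \sum_i x_i^2/c_i^2\leq t^2\Big\}\;.
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it If an EST solution forms a bubble at $p$, then (\ref{crit}) holds. Equations (\ref{depol}) then have a unique solution, with $0<c_i<1$, and the indicator function of the magnified region $K/\ell$ tends to $\chi_E$ in $L^1_{\rm loc}$ as $\ell\to0$.}

\medskip\noindent{\bf Theorem 2.} {\it Let the BD solution be spherically symmetric, with dust as its source, and let $p$ lie on the axis. An EST solution forming a bubble at $p$ exists if and only if
\begin{equation}
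0<n\equiv\frac{\ddot{\bar\phi}(p)}{S_0}<\frac14\;,\label{sph}
\end{equation}
where the dot denotes the derivative with respect to proper time on the axis. In that case there is a spherical solution in which $K$ is a Lema\^{\i}tre-Tolman-Bondi (LTB) region, bounded by a timelike wall of initial speed}
\begin{equation}
c=\frac{\sqrt n}{1-\sqrt n}\;.\label{speed}
\end{equation}

In spherical symmetry $n_0=n$ and $n_i=(1-n)/3$, so (\ref{sph}) is the same as (\ref{crit}). The ``only if'' part of Theorem 2 is therefore contained in Theorem 1.

\section{Self-similar solutions}

Magnifying (\ref{free}) around $p$ will lead to the following problem in Minkowski space, for a $C^{1,1}$ function $\psi$ with globally bounded second derivatives:
\begin{equation}
(\partial_t^2-\Delta)\psi=1-\chi_{K(\psi)}\;,\qquad K(\psi)=\{\psi=0,\ d\psi=0\}\;,\qquad\psi=Q\ \ \mbox{for}\ \ t<|\mathbf x|\;.\label{model}
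\end{equation}
The trivial solution is $\psi=Q$. In this section we find all the other solutions that are homogeneous of degree two.

The difference $\delta=Q-\psi$ is the retarded potential of $K(\psi)$. Since it vanishes outside the light cone and has bounded second derivatives,
\begin{equation}
|\delta|\leq C(t-|\mathbf x|)^2\;,\qquad|d\delta|\leq C(t-|\mathbf x|)\label{rough}
\end{equation}
inside the cone. On $K(\psi)$ we have $d\delta=dQ$, and $|dQ|\geq t/C$ because $Q$ is non-degenerate. Hence $K(\psi)$ lies in a cone $|\mathbf x|\leq\theta t$ with $\theta<1$.

Inside the light cone, write $\tau=\sqrt{t^2-|\mathbf x|^2}=e^s$ and $\delta=\tau^2\Psi$. We regard $\Psi$ as a function of $s$ and of a point of the unit hyperboloid $\mathbb H^3$. It satisfies
\begin{equation}
\Psi_{ss}+6\Psi_s+8\Psi-\Delta_{\mathbb H}\Psi=\chi_{K(\psi)}\;.\label{damped}
\end{equation}
If $q$ denotes the restriction of $Q$ to $\mathbb H^3$, then on $K(\psi)$ we have
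\begin{equation}
\Psi=q\;,\qquad\nabla\Psi=\nabla q\;,\qquad\Psi_s=0\;.\label{contact}
\end{equation}

{\it The potential of an expanding ellipsoid.} Let $0<c_i<1$, and define for $t>0$
\begin{equation}
\Phi_E=\frac{\sqrt{\Pi(0)}}{4}\int_0^\infty\frac{\max(F_\lambda,0)}{\sqrt{\Pi(\lambda)}}\,d\lambda\;,\qquad F_\lambda=\frac{t^2}{1+\lambda}-\sum_i\frac{x_i^2}{c_i^2+\lambda}\;,
\end{equation}
with $\Phi_E=0$ for $t\leq0$. This function is $C^{1,1}$ and vanishes outside the light cone. The integral effectively starts at $\lambda=0$ in $E$. Between $E$ and the light cone it starts at the unique positive root $\lambda_*$ of $F_\lambda$. We have the identities
\begin{equation}
(\partial_t^2-\Delta)F_\lambda=2\Pi'/\Pi\;,\qquad(\partial_tF_\lambda)^2-|\nabla F_\lambda|^2=-4\,\partial_\lambda F_\lambda\;.
\end{equation}
Apply $\partial_t^2-\Delta$ to the integral. By the first identity, the integrand contributes $4/\sqrt\Pi$ evaluated at the lower limit. By the second, the variation of $\lambda_*$ cancels this term outside $E$. Hence $(\partial_t^2-\Delta)\Phi_E=\chi_E$. Inside $E$, the function $\Phi_E$ is the quadratic form (\ref{crit}) with the coefficients (\ref{depol}).

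The numbers (\ref{depol}) are the depolarisation factors of a four-dimensional Euclidean ellipsoid. They depend only on the ratios of the $a_\mu$, and they give a diffeomorphism from these ratios onto the simplex $\{n_\mu>0,\ \sum n_\mu=1\}$. To see this, set $a_\mu=e^{-b_\mu}$ and consider the average
\begin{equation}
I(b)=\Big\langle\ln\sum_\mu e^{b_\mu}\xi_\mu^2\Big\rangle
\end{equation}
over independent standard Gaussian variables $\xi_\mu$. The identity $1/X=\frac12\int_0^\infty e^{-\lambda X/2}d\lambda$ shows that $\partial I/\partial b_\mu$ is the right-hand side of (\ref{depol}). The Hessian of $I$ is a variance, positive except for common shifts of the $b_\mu$. Moreover $I\geq\max_\mu b_\mu-C$. So, for $n$ in the simplex, $I-n\cdot b$ has a unique and non-degenerate minimum modulo shifts.

Finally, (\ref{depol}) shows that $n_0<n_i$ exactly when $c_i<1$. Every $Q$ satisfying (\ref{crit}) thus determines one subluminal $E$, and
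\begin{equation}
\psi_*=Q-\Phi_E
\end{equation}
solves (\ref{model}).

\medskip\noindent{\bf Lemma.} {\it If (\ref{model}) has a homogeneous solution $\psi\neq Q$, then (\ref{crit}) holds and $\psi=\psi_*$.}
\medskip

{\it Proof.} We identify cones with their sections in $\mathbb H^3$. The set $K=K(\psi)$ is then compact and has positive measure. For a compact set $B$, let $\Psi_B$ be the convolution of $\chi_B$ with $e^{-3d}/(4\pi\sinh d)$, where $d$ is the hyperbolic distance. This kernel is the Green function of $8-\Delta_{\mathbb H}$, and it is positive and decreasing. By (\ref{rough}), (\ref{damped}) and the maximum principle, $\Psi=\Psi_K$.

Outside $K$ we have $\Delta_{\mathbb H}\Psi=8\Psi>0$, so $\Psi$ attains its maximum on $K$. By (\ref{contact}), $q>0$ and $\nabla q=0$ at that point. Taking it as the time axis and rotating the space axes, we bring $Q$ to the diagonal form (\ref{crit}) with $n_0>0$.

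Choose a point of $K$ that maximises $|x_i|/t$, and suppose that $x_i>0$ there, the other case being symmetric. The set $K$ lies on one side of the totally geodesic plane $x_i/t=\mbox{constant}$ through this point. The boost $x_i\partial_t+t\partial_i$ is normal to the plane and points away from $K$. Since the kernel is decreasing, the derivative of $\Psi_K$ along the boost is strictly negative. By (\ref{contact}) this derivative equals $(n_0-n_i)\,t\,x_i$. Hence $n_i>n_0$, which proves (\ref{crit}).

For $0<\vartheta\leq1$, let $E_\vartheta$ be the ellipsoid associated with the coefficients $(1-\vartheta)/4+\vartheta n_\mu$. On $E_\vartheta$, its potential is $(1-\vartheta)/8+\vartheta q$. These ellipsoids vary continuously and exhaust $\mathbb H^3$ as $\vartheta\to0$. Take the largest $\vartheta$ for which $K\subset E_\vartheta$.

Suppose that $\vartheta<1$. Then $K$ touches the boundary of $E_\vartheta$, and at a touching point
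\begin{equation}
\nabla(\Psi_{E_\vartheta}-\Psi_K)=-(1-\vartheta)\nabla q\;.\label{touch}
\end{equation}
The left-hand side is the gradient of the potential of a subset of the convex set $E_\vartheta$, so its component along the inward normal is non-negative. The inward normal is along $\nabla F_0$, where $F_0$ is formed with the speeds $c_i$ of $E_\vartheta$. Since $F_0=0$ at the touching point,
\begin{equation}
\nabla q\cdot\nabla F_0=\partial_\mu Q\,\partial^\mu F_0=2\sum_i(n_i-n_0)\,x_i^2/c_i^2>0\;.
\end{equation}
This contradicts (\ref{touch}). Hence $\vartheta=1$ and $K\subset E$. The potential of $E\setminus K$ vanishes on $K$, so this set has measure zero, and $\psi=\psi_*$. \hfill$\Box$

\section{The birth of a bubble without symmetry}

We now prove Theorem 1.

{\it Compactness.} Suppose that $\psi_j\to\psi$ in $C^1_{\rm loc}$ with uniformly bounded second derivatives. Suppose also that $(\partial_t^2-\Delta)\psi_j=1-\chi_{K_j}+o(1)$, where $\psi_j$ and $d\psi_j$ vanish on $K_j$. Any weak limit of $\chi_{K_j}$ vanishes outside $K(\psi)$, by uniform convergence. It equals $1$ on $K(\psi)$, because the Hessian of $\psi$ vanishes almost everywhere there. So $\chi_{K_j}\to\chi_{K(\psi)}$ weakly and, since the limit is an indicator function, in $L^1_{\rm loc}$.

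In particular, the solutions of (\ref{model}) with a given bound on their second derivatives form a compact set $\mathcal U$. This set is invariant under the dilations $\psi\mapsto\ell^{-2}\psi(\ell\,\cdot)$.

{\it Decay near the light cone.} Fix $\theta<\theta'<1$. Let $\zeta$ be a cut-off function, homogeneous of degree zero, equal to $0$ near $|\mathbf x|\leq\theta t$ and to $1$ for $|\mathbf x|\geq\theta't$. Then $\zeta\delta$ solves the wave equation with a source supported in $|\mathbf x|\leq\theta't$, whose gradient is bounded by $C/t$.

The past light cone of a point $(t,\mathbf x)$ close to the cone $t=|\mathbf x|$ meets this support only where $|\mathbf x'|\leq t'\leq(t-|\mathbf x|)/(1-\theta')$. Kirchhoff's formula gives
\begin{equation}
|d\delta|\leq\frac Ct\int_{|\mathbf x'|\leq C(t-|\mathbf x|)}\frac{d^3x'}{|\mathbf x'|}\leq C\,\frac{(t-|\mathbf x|)^2}{t}\;.
\end{equation}
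If $d$ is the hyperbolic distance from the time axis, then $t-|\mathbf x|=\tau e^{-d}$. Together with (\ref{rough}), this yields
\begin{equation}
|\Psi|+|\Psi_s|+|\nabla\Psi|\leq Ce^{-2d}\;,\label{decay}
\end{equation}
uniformly on $\mathcal U$.

{\it A monotone energy.} The area of a sphere in $\mathbb H^3$ grows like $e^{2d}$. By (\ref{decay}), the quantity
\begin{equation}
\mathcal E(s)=\frac12\int_{\mathbb H^3}\big(\Psi_s^2+|\nabla\Psi|^2+8\Psi^2\big)
\end{equation}
is bounded and continuous on $\mathcal U$, and there is no flux at infinity. Multiply (\ref{damped}) by $\Psi_s$. The source does not contribute, by (\ref{contact}), and so
\begin{equation}
\frac{d\mathcal E}{ds}=-6\int_{\mathbb H^3}\Psi_s^2\;.
\end{equation}
Dilations translate $s$. Every limit of dilations of $\psi$, as $\ell\to0$ or $\ell\to\infty$, therefore has constant energy and is homogeneous. With the Lemma, this has two consequences for any $\psi\in\mathcal U$ other than $Q$:
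\begin{enumerate}
\item[(a)] Since $\mathcal E(-\infty)>0$, condition (\ref{crit}) holds and the dilations of $\psi$ tend to $\psi_*$ as $\ell\to0$.
\item[(b)] Either $\psi=\psi_*$, or its dilations tend to $Q$ as $\ell\to\infty$. Indeed, if $\psi_*$ is a limit at both ends, then $\mathcal E$ is constant.
\end{enumerate}

{\it Magnification of the EST solution.} Put
\begin{equation}
\phi_\ell(x)=\frac{\phi(\ell x)-\phi(p)}{S_0\,\ell^2}\;.
\end{equation}
These functions have uniformly bounded second derivatives, and they tend to $Q$ outside the future light cone. By (\ref{free}) and the continuity of $g$ and $S$, they satisfy $(\partial_t^2-\Delta)\phi_\ell=1-\chi_{K/\ell}+o(1)$. Their limits as $\ell\to0$ thus form a subset $\mathcal L$ of $\mathcal U$, which is closed and invariant under dilations.

Take points $x_j\neq0$ of $K$ tending to $p$, and $\ell_j=|x_j|$. A limit of $\phi_{\ell_j}$ has a critical point other than the origin, so it is not $Q$. By (a), condition (\ref{crit}) holds and $\psi_*\in\mathcal L$.

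It remains to show that $\psi_*$ is the only limit. Let $\|\cdot\|$ be the supremum norm on the unit ball, and $\beta_*=\frac12\|\psi_*-Q\|$. Suppose that $Q\in\mathcal L$. By continuity in $\ell$, there are $\ell_j'<\ell_j\to0$ such that
\begin{equation}
\|\phi_{\ell_j'}-Q\|\to0\;,\qquad\|\phi_{\ell_j}-Q\|=\beta_*\;,\qquad\|\phi_\ell-Q\|\leq\beta_*\quad\mbox{for}\quad\ell_j'\leq\ell\leq\ell_j\;.
\end{equation}
Along a subsequence, $\phi_{\ell_j}\to\psi\neq Q$ and $\ell_j'/\ell_j$ converges. If the ratio tends to zero, all the dilations of $\psi$ with $\ell\leq1$ stay within $\beta_*$ of $Q$. Otherwise $\psi=Q$ near the origin. Both possibilities contradict (a).

Hence $Q\notin\mathcal L$, and (b) gives $\mathcal L=\{\psi_*\}$. The compactness argument now gives $\chi_{K/\ell}\to\chi_E$, and Theorem 1 is proved.

\section{Spherically symmetric solutions}

We now assume (\ref{sph}) and construct the bubble. Let $\mathcal C$ be the future light cone of $p$. The solution has three parts: the given BD solution outside $\mathcal C$, a new BD solution between $\mathcal C$ and an unknown wall, and an LTB solution inside the wall.

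{\it The equations.} We normalise $\phi(p)=1$ and use the Einstein frame metric $\phi g_{\mu\nu}$, denoted by $g_{\mu\nu}$ in this section. Define
\begin{equation}
d\sigma=\frac{\sqrt{|3+2\omega|}}{2}\frac{d\phi}{\phi}\;,\quad\epsilon=\mbox{sign}(3+2\omega)\;,\quad A=\phi^{-1/2}\;,\quad\alpha=\frac{d\ln A}{d\sigma}\;,\quad V=\frac{\Lambda}{2\phi}\;,\quad\mu=\frac{4\pi\rho}{\phi^2}\;,
\end{equation}
with $\sigma(p)=0$. If $w$ is the unit velocity of the dust, the BD equations are
\begin{eqnarray}
G_{\mu\nu}&=&2\mu\,w_\mu w_\nu+\epsilon\,(2\sigma_{;\mu}\sigma_{;\nu}-g_{\mu\nu}\sigma_{;\rho}\sigma^{;\rho})-2Vg_{\mu\nu}\;,\label{ein}\\
w^\nu(Aw_\mu)_{;\nu}&=&-A_{;\mu}\;,\qquad(\mu w^\nu/A)_{;\nu}=0\;,\label{dust}\\
\Box\sigma&=&-\Sigma\;,\qquad\Sigma=-\epsilon\,(dV/d\sigma+\alpha\mu)\;.\label{wave}
\end{eqnarray}
The EST equations are (\ref{ein}) and (\ref{dust}) alone. We write $\mu_0$, $V_0$ and $\Sigma_0\neq0$ for the values at $p$.

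We use the coordinates
\begin{equation}
ds^2=-e^{2\beta}f\,dv^2+2e^\beta dv\,dr+r^2d\Omega^2\;,\qquad f=1-\frac{2m}{r}\;,\qquad b=\frac12e^\beta f\;,
\end{equation}
with $v=2r$ on $\mathcal C$, so that $b=1/2$ there. Put $k=w_r$. The outgoing light rays and the dust lines are tangent, respectively, to
\begin{equation}
L=\partial_r+b^{-1}\partial_v\;,\qquad D=\partial_v+\gamma\,\partial_r\;,\qquad\gamma=b\Big(1-\frac{1}{fk^2}\Big)\;.
\end{equation}
Following Christodoulou \cite{chris}, we use the null derivatives of $r\sigma$ as unknowns:
\begin{equation}
j=\partial_r(r\sigma)\;,\qquad h=L(r\sigma)\;,\qquad X=j-\sigma\;,\qquad Y=h-\sigma\;.
\end{equation}
We also set $P=Ak$, $M=\mu k/A$ and $\Theta=2m/r^2-r(\mu+2V)$. Then
\begin{eqnarray}
\partial_rm&=&r^2\Big[\frac\mu2(1+fk^2)+V\Big]+\frac\epsilon2fX^2\;,\label{em}\\
\partial_rb&=&b\,\Theta/f\;,\label{eb}\\
\partial_r(r\sigma)&=&j\;,\label{es}\\
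Lj&=&-(\Theta X+r\Sigma)/f\;,\label{ej}\\
\partial_rh&=&-(\Theta Y+r\Sigma)/f\;,\label{eh}\\
DP&=&\mathcal F\equiv-\frac{2bA}{fk}\Big[k^2\Big(\frac{m}{r^2}-rV\Big)+\frac{\epsilon X^2+2\alpha X}{2r}\Big]\;,\label{eP}\\
DM&=&-M\,(\partial_r\gamma+2\gamma/r)\;.\label{eM}
\end{eqnarray}
The first two equations are equivalent to the $rr$ and $vr$ components of (\ref{ein}). Given these, each of (\ref{ej}) and (\ref{eh}) is the wave equation (\ref{wave}), and the last two are the dust equations (\ref{dust}).

Equation (\ref{eM}) contains $\partial_rP$. To avoid losing a derivative, we introduce one more unknown,
\begin{equation}
z=\partial_rP-J\;,\qquad J=P\,(\epsilon X^2+2\alpha X)/r\;.\label{zdef}
\end{equation}
Regard $\mathcal F$ and $J$ as functions of $(r,m,b,\sigma,j,P)$, and denote their partial derivatives by subscripts. We have $\mathcal F_j=-(b-\gamma)J_j$ and $(b-\gamma)\partial_rj=bLj-Dj$. When (\ref{eP}) is differentiated in $r$, the terms in $Dj$ therefore cancel, leaving
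\begin{eqnarray}
Dz&=&(\mathcal F_P-\partial_r\gamma)\,\partial_rP+\mathcal F_r+\mathcal F_m\partial_rm+\mathcal F_b\partial_rb+\mathcal F_\sigma\partial_r\sigma\nonumber\\
&&-\,bJ_jLj-\gamma J_r-J_\sigma D\sigma-J_P\mathcal F\;.\label{ez}
\end{eqnarray}
On the right-hand sides of (\ref{eM}) and (\ref{ez}) we expand $\partial_r\gamma$ by the chain rule. We then replace $\partial_rP$ by $z+J$, $D\sigma$ by $[(\gamma-b)X+bY]/r$, and the other derivatives by (\ref{em})--(\ref{ej}). This gives eight transport equations for $(P,z,M,b,m,h,j,\sigma)$, with no derivatives on their right-hand sides.

All the unknowns except $j$ take their BD values on $\mathcal C$; these values are smooth functions of $v$ up to $v=0$. The wall is defined by $h=0$, and on it we impose $j=0$.

{\it The leading order.} Let $y=1-2r/v$, so that $\mathcal C$ is $y=0$. Put $\kappa=1-2\sqrt n$. Condition (\ref{sph}) says exactly that $0<\kappa<1$. In flat space with $\Sigma=\Sigma_0$, the scalar equations are solved by
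\begin{equation}
h_*=\frac{\Sigma_0}{2}(nv^2-r^2)\;,\quad j_*=\frac{\Sigma_0}{2}\Big(\frac{nv^2y^2}{\kappa^2}-r^2\Big)\;,\quad\sigma_*=\Sigma_0\Big[\frac{nv^3}{12r}\Big(1-\frac{y^3}{\kappa^2}\Big)-\frac{r^2}{6}\Big]\;.\label{lead}
\end{equation}
All three vanish at $y=\kappa$, where $h_*$ has a simple zero. On $\mathcal C$, the BD values of $\sigma$ and $h$ are $\Sigma_0(4n-1)r^2/6$ and $\Sigma_0(4n-1)r^2/2$, up to terms of order $v^3$. They agree with (\ref{lead}).

{\it The iteration.} Fix $\kappa<\kappa'<1$ and work in the wedge $0<y\leq\kappa'$, $0<v\leq2v_*$, where $r$ is comparable to $v$. Put $s=\ln v$. In this section $O(v^\nu)$ denotes a bound on a function and on all its derivatives $\partial_s^i(y\partial_y)^l$, taken in the variables $(s,y)$, with $i+l\leq4$.

Let $\eta=1/5$, $m_0=(\mu_0+V_0)/3$, and let $z_0$ be the BD value of $z$ at $p$. Let $\mathcal B$ be the set of fields whose remainders satisfy the bounds in the third column below, with constant one.
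\begin{center}
\begin{tabular}{cccc}
\hline
unknown&leading term&remainder in $\mathcal B$&after one step\\
\hline
$P$&$1+z_0r$&$O(v^{2-\eta})$&$O(v^2)$\\
$z$&$z_0$&$O(v^{1-\eta})$&$O(v)$\\
$M$&$\mu_0$&$O(v^{1-\eta})$&$O(v)$\\
$b$&$1/2$&$y\,O(v^{2-\eta})$&$y\,O(v^2)$\\
$m$&$m_0r^3$&$O(v^{4-2\eta})$&$O(v^{4-\eta})$\\
$h$&$h_*$&$O(v^{3-2\eta})$&$O(v^{3-\eta})$\\
$j$&$j_*$&$O(v^{3-3\eta})$&$O(v^{3-2\eta})$\\
$\sigma$&$\sigma_*$&$O(v^{3-4\eta})$&$O(v^{3-3\eta})$\\
\hline
\end{tabular}
\end{center}

One step of the iteration is as follows. Multiply the remainders by a cut-off function of $v/v_*$, equal to $1$ for $v\leq v_*$ and to $0$ near $v=2v_*$, and extend them by zero to larger $v$. Use the resulting fields to evaluate $L$, $D$, the right-hand sides and the wall. Then solve the eight linear equations with the stated boundary values.

For small $v_*$, the implicit function theorem gives the wall as $y=\kappa+O(v^{1-2\eta})$. Inserting the third column in the equations, and using $\gamma=O(v)$, we find for the new fields
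\begin{eqnarray}
&&D(P-z_0r)=O(v)\;,\quad Dz=O(1)\;,\quad DM=O(1)\;,\quad\partial_rb=O(v)\;,\nonumber\\
&&\partial_r(m-m_0r^3)=O(v^{3-\eta})\;,\quad\partial_r(h-h_*)=O(v^{2-\eta})\;,\nonumber\\
&&L(j-j_*)=O(v^{2-\eta})\;,\quad\partial_r[r(\sigma-\sigma_*)]=O(v^{3-3\eta})\;.\label{rhs}
\end{eqnarray}
We claim that each integration gains one power of $v$. There are two cases.
\begin{enumerate}
\item We have $v\partial_r=-2\partial_y$ and $vD=\partial_s+(1-y-2\gamma)\partial_y$. The equations along these fields take the form $(\partial_y+a\,\partial_s)F=vH$, where $a=O(1)$ and $H$ obeys the bound listed in (\ref{rhs}). They are integrated from $y=0$ over a bounded interval, during which $s$ changes by a bounded amount. Differentiation in $s$ and Gronwall's inequality bound $\partial_s^iF$. The derivatives $y\partial_y$ are then obtained successively from the equation. For $b$, the integration from $y=0$ also supplies the factor $y$.

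\item For $j$, put $\xi=-\ln y$. Since $b-1/2$ contains a factor $y$, the equation for $F=j-j_*$ takes the form $(\partial_\xi+a\,\partial_s)F=vH$, with $a=1+O(v^{2-\eta})$. The range of $\xi$ is unbounded, but $s$ increases along each ray at a rate close to one. The source and the derivatives of $a$ are bounded by positive powers of $e^s$, so they are integrable along the ray and the same argument applies.

Solve first with $F=0$ on the fixed line $y=\kappa$, which gives a function of size $O(v^{3-\eta})$. To meet the condition on the wall, add a function that is constant on each ray. Every ray crosses the wall once and transversally, and $j_*=O(v^{3-2\eta})$ on the wall. The added function is thus $O(v^{3-2\eta})$. It is obtained by composing and inverting functions with four bounded derivatives, so no derivative is lost.
\end{enumerate}
This proves the last column of the table. Each entry improves on the third column by a factor $v^\eta$, so the map sends $\mathcal B$ into itself when $v_*$ is small.

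Now apply the same estimates, without derivatives, to the difference of two iterates. The changes of $L$, of $D$ and of the wall act on first derivatives that are already bounded, and each component again gains at least $v^\eta$. The map is therefore a contraction in the weighted supremum norm given by the third column. The set $\mathcal B$ is complete in this norm, so there is a fixed point. It solves the eight equations for $v\leq v_*$. Going through the table once more, from top to bottom, shows that its remainders satisfy the bounds with $\eta=0$.

{\it The remaining equations.} The transport equations bound the $r$-derivatives of all the unknowns except $j$, up to $\mathcal C$. Differentiating (\ref{ej}) gives
\begin{equation}
\big|(\partial_v+b\,\partial_r)\,\partial_rj\big|\leq Cv\,|\partial_rj|+C\;,
\end{equation}
while $|\partial_rj|\leq Cv$ on the wall. Hence $|\partial_rj|\leq Cv$ everywhere, and $j$ extends to $\mathcal C$. There it solves the same linear ordinary differential equation as its BD value. Both vanish at $p$, so they coincide. The equations then show that the first derivatives of $\sigma$, $m$, $b$ and $P$ also take their BD values on $\mathcal C$.

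By (\ref{eb})--(\ref{ej}), the wave equation holds. So $L(r\sigma)$ solves the linear equation (\ref{eh}) with the same data as $h$, and $h=L(r\sigma)$. Next, the function $\partial_rP-J$ solves (\ref{ez}), which is polynomial in $z$, with the same data as $z$. Hence (\ref{zdef}) holds, and so do both dust equations.

The right-hand side of (\ref{ein}) is now conserved. Let $Z_{\mu\nu}$ be the difference between the two sides of (\ref{ein}). We know that $Z_{rr}=Z_{vr}=0$, and the Bianchi identity gives $Z_{\theta\theta}=0$ and $\partial_r(r^2Z_{vv})=0$. The equation $Z_{vv}=0$ prescribes $\partial_vm$ in terms of quantities that take their BD values on $\mathcal C$. It holds on $\mathcal C$, and therefore everywhere. We have obtained an exact BD solution in the wedge.

On the wall $h=j=0$, which means $d(r\sigma)=0$. Thus $r\sigma$ is constant along the wall, and it tends to zero at $p$. It follows that
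\begin{equation}
\sigma=0\;,\qquad d\sigma=0\qquad\mbox{on the wall}.\label{wallcond}
\end{equation}
Along the wall $dr/dv\to\sqrt n<1/2$. It is therefore timelike, and since $v=t+r$ at leading order, its speed at $p$ is (\ref{speed}).

There are no critical points of $\sigma$ between the wall and $\mathcal C$. Indeed, $d\sigma=0$ requires $h=j$. The function $h-j$ vanishes on the wall, and it differs by $O(v^3)$ from $\frac12\Sigma_0nv^2(1-y^2/\kappa^2)$, whose only zero is simple.

{\it The interior.} We discard the part of the wedge beyond the wall. By (\ref{dust}), the radial one-form $Aw_\mu dx^\mu$ is closed; write it as $-dT$, with $T(p)=0$. In the Painlev\'e-Gullstrand coordinates $(T,r)$ adapted to the dust \cite{lasky},
\begin{equation}
ds^2=-\frac{dT^2}{A^2}+\frac{(dr-U\,dT/A)^2}{\Gamma^2}+r^2d\Omega^2\;,\qquad U=w^r=\frac12\Big(fk-\frac1k\Big)\;,\qquad\Gamma^2=f+U^2\;.\label{pg}
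\end{equation}
The dust crosses the wall inwards. Inside we set $\sigma=0$ and continue each dust line by
\begin{equation}
\frac{dr}{dT}=U\;,\qquad\frac{dU}{dT}=-\frac{m}{r^2}+V_0\,r\;,\qquad\frac{dm}{dT}=V_0\,r^2U\;,\label{ltb}
\end{equation}
starting from the values on the wall. With the density defined by $\partial_rm|_T=r^2(\mu+V_0)$, this is the LTB solution with cosmological constant $2V_0$.

Because of (\ref{wallcond}), the outer solution satisfies the same relations on the wall. The derivatives of $U$ and $m$ along the wall and along the dust lines therefore agree on both sides. So (\ref{pg}) is $C^1$ across the wall, and $\mu$ is continuous.

We finally check the regularity on the axis and at $p$. Label each dust line by the radius $x$ at which it crosses the wall. At the crossing,
\begin{equation}
T=O(x)\;,\qquad U/x=z_0+O(x)\;,\qquad m/x^3=m_0+O(x)\;,
\end{equation}
and these bounds persist under $x\partial_x$. By (\ref{ltb}), the ratio $r/x$ solves an ordinary differential equation that is regular at $x=0$. Hence $\partial r/\partial x$ is close to one for small $T$, and the lines fill the interior without crossing. Moreover, $U/r$ and $m/r^3$ are smooth functions of $T$ up to remainders of order $r$, again with the same bounds under $r\partial_r$ and $\partial_T$.

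Consequently $U/r$ and $m/r^3$ have bounded first derivatives, and second derivatives bounded by $C/r$. The same holds between the wall and $\mathcal C$, by the table and the bound on $\partial_rj$; there $\sigma$ has bounded second derivatives as well. In Cartesian coordinates $\mathbf x$, with $|\mathbf x|=r$, the metric (\ref{pg}) reads
\begin{equation}
ds^2=-\frac{dT^2}{A^2}+\Big(d\mathbf x-\frac Ur\,\mathbf x\,\frac{dT}{A}\Big)^2+\frac{1}{\Gamma^2}\Big(\frac{2m}{r^3}-\frac{U^2}{r^2}\Big)\Big(\mathbf x\cdot d\mathbf x-rU\frac{dT}{A}\Big)^2\;.
\end{equation}
Its coefficients have bounded second derivatives in each of the three regions, and they are $C^1$ across both interfaces. The metric and $\sigma$ are thus $C^{1,1}$ in a full neighbourhood of $p$, and the density is continuous. Equations (\ref{ein}) and (\ref{dust}) hold in each region, with no distributional terms on the interfaces. Returning to the Jordan frame completes the proof of Theorem 2.

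\section{Cosmology}

Consider the theory used in the example of Refs.~\cite{crf,fabris}, with constant $\omega$, $\Lambda=0$ and dust. Then $S=8\pi\rho/(3+2\omega)$, and a bubble can be born at a non-degenerate critical point on the axis exactly when
\begin{equation}
0<\frac{(3+2\omega)\,\ddot\phi}{8\pi\rho}<\frac14\;.\label{bdcrit}
\end{equation}
The wall speed runs from zero to the speed of light over this interval. In the homogeneous junction the ratio in (\ref{bdcrit}) equals $1$, so the bubbles are a different type of transition.

Points satisfying (\ref{bdcrit}) do occur in universes close to the homogeneous one. Fix $0<n<1/4$, a length $\ell$ and an expansion rate $H>0$. In the Einstein frame, take a flat initial slice with uniform isotropic expansion $H$, dust at rest, and
\begin{equation}
\sigma=\frac{1-n}{6}\,\Sigma_0\,\ell^2e^{-r^2/\ell^2}\;,\qquad\dot\sigma=0\;,\qquad\mu=\frac{3H^2-\epsilon|\nabla\sigma|^2}{2}\;,\qquad\Sigma_0=\frac{3\epsilon H^2}{2\sqrt{|3+2\omega|}}\;.
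\end{equation}
The constraints are satisfied, and $\mu>0$ for small $\ell$. The data are analytic, so the Cauchy-Kovalevskaya theorem gives a spherical BD solution around the slice. At the centre $d\sigma=0$ and $\ddot\sigma=\Delta\sigma+\Sigma_0=n\Sigma_0$, and Theorem 2 applies.

These solutions have the following properties.
\begin{enumerate}
\item As $\ell\to0$, the fields $\sigma$ and $\mu$ tend in $C^1$ to the data of the flat homogeneous universe at the instant when $\dot\phi=0$, which are the data at the junction of Refs.~\cite{crf,fabris}.

\item No tuning is involved. Under spherical perturbations of the BD solution that are small in $C^2$, the critical point persists on the axis and (\ref{bdcrit}) remains true.

\item Each of these universes has at least two EST continuations with the same past: the BD solution itself, and the one with a bubble. They are not isometric as solutions, since only the second has an open region of constant $\phi$ near $p$.

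\item In the second continuation, Einstein's equations hold exactly inside the bubble, with a constant $G$, while the BD equations hold around it at the same time. This is true for every $\omega\neq-3/2$.
\end{enumerate}

\section{Conclusions}

The junction of Refs.~\cite{crf,fabris} joins GR and BD solutions at one instant of a homogeneous universe. We have shown that the two phases can also coexist across a timelike wall, and that the GR phase can be created from a smooth BD solution at a single point. The Hessian of the scalar at that point decides whether this is possible, and it fixes the initial shape and speed of the bubble. For spherical dust the criterion is necessary and sufficient.

The result also sharpens the problem of predictability in the theory. Starting in a pure BD phase does not remove the ambiguity, and neither does restricting to generic spherical solutions. A physical use of the external field needs an additional rule to select the continuation.

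Some questions remain open. Without symmetry, we have proved sufficiency only for the limiting problem (\ref{model}), and not for the full field equations. Degenerate critical points, and GR regions with several values of $G$ accumulating at one point, are not covered. Finally, the construction is local in time. It does not show that a bubble can become large enough, or last long enough, to account for the Solar System tests.

\begin{thebibliography}{99}

\bibitem{will} C. M. Will, Living Rev. Relativ. {\bf 17}, 4 (2014).

\bibitem{bd} C. Brans and R. H. Dicke, Phys. Rev. {\bf 124}, 925 (1961).

\bibitem{crf} B. Chauvineau, D. C. Rodrigues and J. C. Fabris, {\it Scalar-tensor theories with an external scalar}, arXiv:1503.07581.

\bibitem{fabris} J. C. Fabris, B. Chauvineau, D. C. Rodrigues, C. R. Almeida and O. F. Piattella, {\it New views on classical and quantum Brans-Dicke theory}, arXiv:1603.01314.

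\bibitem{bluhm} R. Bluhm, {\it Explicit versus spontaneous diffeomorphism breaking in gravity}, arXiv:1401.4515.

\bibitem{yeom} B.-H. Lee, W. Lee and D.-h. Yeom, {\it Dynamics of false vacuum bubbles in Brans-Dicke theory}, arXiv:1006.3127.

\bibitem{css} L. Caffarelli, J. Salazar and H. Shahgholian, Arch. Ration. Mech. Anal. {\bf 171}, 115 (2004).

\bibitem{df} E. DiBenedetto and A. Friedman, Indiana Univ. Math. J. {\bf 35}, 573 (1986).

\bibitem{kl} D. Khavinson and E. Lundberg, {\it A tale of ellipsoids in potential theory}, arXiv:1309.2042.

\bibitem{it} I. Izmestiev and S. Tabachnikov, {\it Ivory's theorem revisited}, arXiv:1610.01384.

\bibitem{bw} R. Burridge and J. R. Willis, Proc. Camb. Phil. Soc. {\bf 66}, 443 (1969).

\bibitem{nm} L. Ni and X. Markenscoff, J. Mech. Phys. Solids {\bf 96}, 683 (2016).

\bibitem{weiss} G. S. Weiss, Invent. Math. {\bf 138}, 23 (1999).

\bibitem{mz} F. Merle and H. Zaag, Amer. J. Math. {\bf 125}, 1147 (2003).

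\bibitem{chris} D. Christodoulou, Commun. Math. Phys. {\bf 105}, 337 (1986).

\bibitem{lasky} P. D. Lasky and A. W. C. Lun, {\it Generalized Lemaitre-Tolman-Bondi solutions with pressure}, arXiv:gr-qc/0606055.

\end{thebibliography}

\end{document}
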